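\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\RO}{\mathrm{O}}
\newcommand{\RI}{\mathrm{I}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
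\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ppi}{\boldsymbol{\pi}}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mtrtwo}[4]{\begin{pmatrix} #1 &#2 \\#3 &#4 \end{pmatrix}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Friedberg--Jacquet Integrals on All $K$-types]{Archimedean Friedberg--Jacquet Integrals on All $K$-types and Test Vectors for $\GL_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be any irreducible Casselman--Wallach representation of $\GL_{2n}(\C)$ with a Shalika model, and let $\chi$ be any character of $\C^\times$. We
(1) determine all $K$-types of $\pi$ on which the local Friedberg--Jacquet integral is non-zero;
(2) show that on each of them the integral is a polynomial multiple of $L(s,\pi\otimes\chi)$, with a sharp bound for the degree;
(3) construct a $K$-finite vector, independent of $s$, whose integral is exactly $L(s,\pi\otimes\chi)$.
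The representation need not be cohomological or generic, and $\chi$ may be arbitrarily ramified. For $\GL_{2n}(\R)$ we prove (2) and the existence of a $K$-finite test vector in the same generality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The integral of S.~Friedberg and H.~Jacquet \cite{FJ} represents the twisted standard $L$-function of a cuspidal representation of $\GL_{2n}$ with a Shalika model. This paper concerns its factors at the archimedean places.

Let $F$ be $\R$ or $\C$. Put $G=\GL_{2n}(F)$, let $K$ be $\RO_{2n}$ or $\RU_{2n}$ accordingly, and let $H=\GL_n(F)\times\GL_n(F)$ be the block diagonal subgroup. We write $\ppi=3.14\ldots$ and $\ii=\sqrt{-1}$, and fix $\psi(x)=\exp(2\ppi\ii\tr_{F/\R}x)$. For $x\in\Mat_n(F)$ put $n(x)=\left(\begin{smallmatrix}\RI_n&x\\0&\RI_n\end{smallmatrix}\right)$. Let $\pi$ be an irreducible Casselman--Wallach representation of $G$ and $\omega$ a character of $F^\times$. An \emph{$(\omega,\psi)$-Shalika functional} on $\pi$ is a continuous linear functional $\lambda$ with
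\begin{equation}\label{eq:shalika}
\lambda\big(\pi(n(x)\diag(g,g))v\big)=\psi(\tr x)\,\omega(\det g)\,\lambda(v).
\end{equation}
Fix such a $\lambda\neq0$. For a character $\chi$ of $F^\times$, the local integral and its normalization are
\[
Z(v,s,\chi)=\int_{\GL_n(F)}\lambda\big(\pi(\diag(y,\RI_n))v\big)\abs{\det y}_F^{s-\frac12}\chi(\det y)\,dy,
\qquad Z^\circ(v,s,\chi)=\frac{Z(v,s,\chi)}{L(s,\pi\otimes\chi)}.
\]
We use the following facts from \cite[Proposition 3.1]{FJ} and \cite[Theorem 3.1]{AGJ}, in the form recorded in \cite[Section 2.4]{JST}. The integral converges absolutely for $\Re s$ large, and $Z^\circ(v,s,\chi)$ is entire in $s$. For every $s$, the functional $Z^\circ(\cdot,s,\chi)$ is continuous and non-zero, and
\begin{equation}\label{eq:equiv}
Z^\circ(\pi(\diag(h_1,h_2))v,s,\chi)=\omega(\det h_2)\,\Big(\chi\,\abs{\cdot}_F^{s-\frac12}\Big)\Big(\frac{\det h_2}{\det h_1}\Big)\,Z^\circ(v,s,\chi).
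\end{equation}
It is also shown in \cite{AGJ} that $Z^\circ(v,s,\chi)=1$ for some smooth vector $v$. That vector need not be $K$-finite, and two problems remain.
\begin{itemize}
\item Find the $K$-types on which $Z(\cdot,s,\chi)$ is non-zero, and describe its values there.
\item Find a $K$-finite \emph{test vector}, that is, a vector $v$ with $Z^\circ(v,s,\chi)=1$ for all $s$.
\end{itemize}

The earlier results treat the minimal $K$-type of an essentially tempered cohomological representation. For $F=\R$, non-vanishing was proved by B.~Sun \cite{Sun}, and an explicit vector was given in \cite{CJLT}. For $F=\C$, B.~Lin and F.~Tian \cite{LT} found the range of $\chi$ in which the integral survives on the minimal $K$-type. In that range they constructed a vector with $Z^\circ(v,s,\chi)=e^{G(s,\chi)}$ for an undetermined holomorphic function $G$. D.~Jiang, Sun and Tian \cite{JST} then obtained uniform cohomological test vectors, free of this factor, in the balanced situation needed for period relations. The later work \cite{JLST} treats period relations for algebraic Hecke characters, again under a balancedness condition. Outside the cohomological setting, P.~Humphries and Y.~Jo \cite{HJ} showed that newforms are weak test vectors for the related Bump--Friedberg integral.

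We solve both problems completely for $F=\C$, with no hypothesis on $\pi$ or $\chi$ beyond $\lambda\ne0$. For $F=\R$ we prove the existence of a $K$-finite test vector and the degree bound in the same generality, but we do not list all the $K$-types on which the integral survives.

The proof has three steps.
\begin{enumerate}
\item Invariant theory shows that a twisted linear functional cannot vanish on all the small constituents of a suitable tensor representation of $K$ (Section \ref{sec:linear}).
\item The Friedberg--Jacquet integral at $s'$ of a Godement--Jacquet integral at $s$ is symmetric in $s$ and $s'$. This makes $Z^\circ$ a polynomial (Section \ref{sec:poly}).
\item The leading coefficients of these polynomials obey the Pieri rule for $\RU_n$. This carries non-vanishing from one $K$-type to larger ones, and from one $\chi$ to another (Section \ref{sec:nonvanishing}).
\end{enumerate}
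Some ingredients are borrowed. Unfolding a Godement--Jacquet integral against a Shalika function goes back to \cite{FJ}. Lemma \ref{lem:even} rests on the classical symmetry of the Bessel function of matrix argument \cite{Herz}. That a Gaussian times a suitable polynomial acts by the $L$-factor on special $K$-types is known from \cite{GLO,Lin,Ish,Hum}, and Lemma \ref{lem:Q} is the same computation on a general $K$-type. The degree of a $K$-type is due to R.~Howe \cite{Howe}, and its link with $L$-factors appears in \cite{Hum}. Classical invariant theory is used in \cite{LT} for a different purpose, namely to construct vectors. For the Asai integral, Lin and D.~She \cite{LS} recently evaluated cohomological test vectors by means of growth estimates and the functional equation, which we do not need here.

\subsection{Representations of $\GL_{2n}(\C)$ and their $K$-types}\label{sec:notation}
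Let $F=\C$. Put $\abs{z}_\C=z\bar z$ and $\chi_l(z)=(z/\abs z)^l$. Let $V$ be the space of $K$-finite vectors of $\pi$. We write $V[\tau]$ for its $\tau$-isotypic subspace and $\pr_\tau$ for the projection onto it.

By the Langlands classification (see \cite{Kn,Vog}), $\pi$ is a subquotient of a normalized principal series
\begin{equation}\label{eq:ps}
\Ind_B^G\ \abs{\cdot}_\C^{t_1}\chi_{l_1}\otimes\cdots\otimes\abs{\cdot}_\C^{t_{2n}}\chi_{l_{2n}},\qquad l_1\ge\cdots\ge l_{2n},
\end{equation}
that contains, exactly once, the minimal $K$-type of highest weight $(l_1,\dots,l_{2n})$. Every $K$-type of $\pi$ has $(l_1,\dots,l_{2n})$ as a weight. For $\chi=\abs{\cdot}_\C^u\chi_l$ we have
\[
L(s,\pi\otimes\chi)=\prod_{i=1}^{2n}\Gamma_\C\big(s+u+t_i+\tfrac12\abs{l_i+l}\big),\qquad \Gamma_\C(s)=2(2\ppi)^{-s}\Gamma(s).
\]
We put $\fc(l)=\sum_i\abs{l_i+l}$.

Define $L\in\frac12\BZ$ by $\omega|_{\RU_1}=\chi_{2L}$. Comparing central characters gives $\sum_i l_i=2nL$. For $a=(a_1\ge\cdots\ge a_n\ge0)$ with all $a_j\in L+\BZ$, put $\abs a=\sum_j a_j$ and let $\tau(a)$ be the $K$-type of highest weight
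\[
(L+a_1,\dots,L+a_n,\,L-a_n,\dots,L-a_1).
\]

The \emph{height} of a $K$-type $\tau$ of highest weight $\nu$ is
\[
h(\tau)=\tfrac12(\nu_1+\cdots+\nu_n-\nu_{n+1}-\cdots-\nu_{2n}).
\]
Thus $h(\tau(a))=\abs a$. The height is the largest eigenvalue of $z_0=\frac12\diag(\RI_n,-\RI_n)\in\fk^\C=\mathfrak{gl}_{2n}(\C)$ on $\tau$. We denote the corresponding eigenspace by $\tau^{\tp}$. It is the irreducible representation of $K\cap H=\RU_n\times\RU_n$ with highest weights $(\nu_1,\dots,\nu_n)$ and $(\nu_{n+1},\dots,\nu_{2n})$. By Schur's lemma, $\tau(a)^{\tp}$ contains a unique line on which every $\diag(k,k)$ acts by $(\det k)^{2L}$. We call it the \emph{diagonal line}.

\subsection{Test vectors and the non-vanishing theorem}
Put
\[
\kappa=\frac1{\sqrt2}\mtrtwo{\RI_n}{\RI_n}{\RI_n}{-\RI_n}\in K,\qquad
\partial v=\frac{\partial}{\partial x}\Big|_{x=0}\pi(n(x\RI_n))v,
\]
where $\partial/\partial x$ is the holomorphic derivative in $x\in\C$.

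\begin{thm}[Main Theorem]\label{thm:main}
Let $\pi$ be an irreducible Casselman--Wallach representation of $\GL_{2n}(\C)$ with a non-zero $(\omega,\psi)$-Shalika functional. Then its minimal $K$-type is $\tau(N)$ for some $N=(N_1\ge\cdots\ge N_n\ge0)$. Given $\chi=\abs{\cdot}_\C^u\chi_l$, put
\[
r=\abs{l+L},\qquad M=\big(\max(N_1,r),\dots,\max(N_n,r)\big).
\]
\begin{enumerate}
\item Let $\tau$ be a $K$-type of $\pi$. There is $v\in V[\tau]$ with $Z(v,s,\chi)\not\equiv0$ if and only if $\tau=\tau(a)$ with $a_n\ge r$.
\item For such $\tau$ and all $v\in V[\tau]$, the function $Z^\circ(v,s,\chi)$ is a polynomial in $s$ of degree at most $\abs a-\abs M$. This degree is attained.
\item Let $w_0$ span the diagonal line of the minimal $K$-type, and put
\[
v_\chi=\pi(\kappa)\,\pr_{\tau(M)}\big(\partial^{\,\abs M-\abs N}w_0\big).
\]
Then $Z(v_\chi,s,\chi)=C\cdot L(s,\pi\otimes\chi)$ for a non-zero constant $C$.
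\end{enumerate}
\end{thm}

The condition in (1) says that $\tau$ has a vector with the $K\cap H$-equivariance forced by \eqref{eq:equiv} (Lemma \ref{lem:branch}). So this evident obstruction is the only one.

A $K$-type $\tau(a)$ of $\pi$ satisfies $a_1+\cdots+a_k\ge N_1+\cdots+N_k$ for all $k$. If $a_n\ge r$, the same inequalities hold with $M$ in place of $N$. Hence $\tau(M)$ is the least $K$-type, in the dominance order, on which the integral survives.

In the setting of \cite{LT}, the case $r\le N_n$ gives $M=N$, and (2) says that their function $G(s,\chi)$ is constant in $s$. For $r>N_n$ they show that the integral vanishes on the minimal $K$-type, and (3) supplies the test vector in that range. The shape of the minimal $K$-type is not new (see \cite{LT}, and \cite{Geng} for Shalika models in terms of $L$-parameters); we obtain it along the way.

For $F=\R$, the \emph{degree} $\deg\tau$ of a $K$-type is the least $m$ such that $\tau$ occurs in $(\C^{2n})^{\otimes m}$.

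\begin{thm}\label{thm:real}
Let $\pi$ be an irreducible Casselman--Wallach representation of $\GL_{2n}(\R)$ with a non-zero $(\omega,\psi)$-Shalika functional. Let $\chi$ be a character of $\R^\times$, and let $\fc$ be the least degree of a $K$-type of $\pi\otimes\chi$.
\begin{enumerate}
\item For $v\in V[\tau]$, the function $Z^\circ(v,s,\chi)$ is a polynomial of degree at most $\frac12(\deg(\tau\otimes\chi)-\fc)$. This degree is attained unless the integral vanishes identically on $V[\tau]$.
\item There are a $K$-type $\tau$ with $\deg(\tau\otimes\chi)=\fc$ and $v\in V[\tau]$ with $Z(v,s,\chi)=L(s,\pi\otimes\chi)$.
\end{enumerate}
\end{thm}

The choice of $\psi$ is harmless. For $b\in F^\times$, the functional $\lambda\circ\pi(\diag(b\RI_n,\RI_n))$ is a Shalika functional for $x\mapsto\psi(bx)$, and its integral is $\abs{b}_F^{n(\frac12-s)}\chi(b)^{-n}Z(v,s,\chi)$.

\section{$K$-types and Twisted Linear Models}\label{sec:linear}

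In this section $F=\C$. Let $\fg=\fk\oplus\fp$ be the Cartan decomposition, so that $\fp$ consists of the Hermitian matrices. Both $\fk^\C$ and $\fp^\C$ are identified with $\Mat_{2n}(\C)$, and we write $A^{\fk}$ and $A^{\fp}$ for the elements corresponding to a matrix $A$. Then $\frac12(A^\fp+A^\fk)$ acts as the holomorphic derivative in the direction $A$.

\subsection{Equivariant vectors}
For a $K$-type $\tau$ and $j\in\BZ$, let $\tau^{(j)}$ be the subspace on which every $\diag(k,\RI_n)$, $k\in\RU_n$, acts by $(\det k)^j$. Define $\theta:\tau\to\tau^{\tp}$ by letting $\theta(v)$ be the orthogonal projection of $\tau(\kappa)v$ to $\tau^{\tp}$. This map commutes with all $\diag(k,k)$.

\begin{lemma}\label{lem:branch}
Let $\tau$ have highest weight $\nu$. Then $\tau^{(j)}\ne0$ if and only if $\nu_n\ge j\ge\nu_{n+1}$, and in this case $\theta:\tau^{(j)}\to\tau^{\tp}$ is bijective. Consequently, $\tau$ contains the character $\det^{-l}\otimes\det^{l+2L}$ of $K\cap H$ if and only if $\tau=\tau(a)$ with $a_n\ge\abs{l+L}$.
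\end{lemma}

\begin{proof}
After a twist, $j=0$. The dimension of $\tau^{(0)}$ is the number of Gelfand--Tsetlin patterns with top row $\nu$ whose row of length $n$ is zero. By interlacing, the row of length $n+k$ of such a pattern consists of $k$ non-negative entries, $n-k$ zeros, and $k$ non-positive entries. This forces $\nu_n\ge0\ge\nu_{n+1}$. Under that condition, the first $k$ and the last $k$ entries of these rows form two arbitrary patterns with top rows $(\nu_1,\dots,\nu_n)$ and $(\nu_{n+1},\dots,\nu_{2n})$. Hence $\dim\tau^{(0)}=\dim\tau^{\tp}$.

Extend $\tau$ holomorphically to $\GL_{2n}(\C)$. The orthogonal complement $\tau'$ of $\tau^{\tp}$ is stable under the block lower triangular parabolic subgroup $\bar P$. If $v\in\tau^{(0)}$ and $\theta(v)=0$, then $\tau(g)v\in\tau'$ for all $g$ in $\bar P\kappa\diag(\GL_n(\C),\RI_n)$. This set is dense, since it consists of the matrices whose top rows span the row space of $(y,\RI_n)$ for some invertible $y$. Thus $\tau(g)v\in\tau'$ for all $g$, and $v=0$ by irreducibility.

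Finally, by Schur's lemma, $\tau^{\tp}$ contains the character $\diag(k,k)\mapsto(\det k)^{2L}$ if and only if $\tau=\tau(a)$ for some $a$. For this $K$-type, $\nu_n\ge-l\ge\nu_{n+1}$ reads $a_n\ge\abs{l+L}$.
\end{proof}

\subsection{Twisted linear functionals on small $K$-types}
The next proposition makes no use of a Shalika model. In it, $L$ and $l$ are arbitrary, and $r=\abs{l+L}$.

\begin{prop}\label{prop:small}
Let $V$ be an irreducible $(\fg,K)$-module. Let $\Lambda\ne0$ be a linear functional on $V$ that transforms under $\fh$ by a character and under $K\cap H$ by $\det^{-l}\otimes\det^{l+2L}$. Let $\nu$ be the highest weight of any $K$-type of $V$. Then there are $a'$ and $a''$ such that $\Lambda$ is non-zero on $V[\tau(a')]$ and on $V[\tau(a'')]$, and
\[
a'_i\le\max(L-\nu_{2n+1-i},\,r),\qquad a''_i\le\max(\nu_i-L,\,r)\qquad(1\le i\le n).
\]
\end{prop}

\begin{proof}
The automorphism $g\mapsto\bar g$ preserves $H$ and $K$, dualizes the $K$-types and negates $l$ and $L$. So the assertion on $a''$ follows from that on $a'$. The two exponents $-l$ and $l+2L$ are $L\pm r$. After interchanging the two blocks and twisting, we may therefore assume that $L=r$ and that $K\cap H$ acts on $\Lambda$ by $\xi=1\otimes\det^{p}$, where $p=2r\ge0$.

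Let $U=\C^{2n}=U_1\oplus U_2$, with block projections $P_1,P_2$. Put $b_i=\max(-\nu_{2n+1-i},0)$ for $1\le i\le 2n$, and let $q=\sum_ib_i$. Let $E'\subset(U^*)^{\otimes q}$ be a $K$-submodule of highest weight $(-b_{2n},\dots,-b_1)$. Put
\[
E=U^{\otimes m}\otimes E',\qquad m=\sum_i\max(\nu_i,0).
\]
The $K$-type of highest weight $\nu$ occurs in $E$. By the Pieri rule, every highest weight $\nu'$ in $E$ satisfies $\nu'_{2n+1-i}\ge-b_i$. For $\tau(a')$ this says $a'_i\le r+b_i$, which is the required bound. By Lemma \ref{lem:branch}, it is now enough to show that $\Lambda\circ\varphi\ne0$ for some $\varphi\in\Hom_K(E,V)$.

Suppose that $\Lambda\circ\varphi=0$ for all $\varphi$. We prove by induction on $j$ that $\Lambda$ vanishes on $\mathcal U_j(\fg)\varphi(E)$ for all $\varphi$, where $\mathcal U_j(\fg)$ is the usual filtration of the enveloping algebra. Since $V$ is irreducible, this gives the contradiction $\Lambda=0$.

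Assume the claim for $j-1$ and fix $\varphi$. The formula
\[
\beta(A_1\cdots A_j\otimes x)=\Lambda\big(A_1^\fp\cdots A_j^\fp\,\varphi(x)\big)
\]
defines a functional on $S^j(\fp^\C)\otimes E$, and we must show that $\beta=0$. By the induction hypothesis and $\fh$-equivariance, $\beta$ vanishes whenever some $A_i$ is block diagonal. Use the trace form to identify $S^j(\fp^\C)\otimes E$ with the space of homogeneous polynomial maps $f:\Mat_{2n}(\C)\to E$ of degree $j$. Then $\beta(f)$ depends only on the restriction of $f$ to
\[
\fq=\Big\{\mtrtwo{0}{B_1}{B_2}{0}\Big\}.
\]
Averaging over $K\cap H$, we may also assume that $k\cdot f=\xi(k)f$ for $k\in K\cap H$.

Pair $f(A)$, for $A\in\fq$, with covectors $y_1,\dots,y_m$ and vectors $x_1,\dots,x_q$. The result is a polynomial in $(A,y,x)$, linear in each $y_i$ and each $x_i$. It is multiplied by $(\det k_2)^{-p}$ under
\[
(A,y,x)\mapsto(kAk^{-1},\,yk^{-1},\,kx),\qquad k=\diag(k_1,k_2)\in\GL_n(\C)\times\GL_n(\C).
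\]
By the first fundamental theorem \cite{Weyl}, a multilinear function of vectors and covectors that transforms under $\GL_n$ by $\det^{-p}$ is a linear combination of products of pairings and $p$ determinants of covectors. Apply this to $U_1$ and $U_2$, after polarizing in $B_1$ and $B_2$. In each resulting contraction, the factors $B_1,B_2$ alternate along closed cycles and along paths. Every path starts at some $y_i$ and ends at some $x_{i'}$ or in a determinant. So our polynomial is a linear combination of products of
\[
\tr(A^{2e}),\qquad y_iA^{e}P_\varepsilon x_{i'},\qquad
\det\big(y_{i_1}A^{e_1}|_{U_2},\dots,y_{i_n}A^{e_n}|_{U_2}\big).
\]
Apart from the traces, $A$ enters only through a substitution $y_i\mapsto y_iA^{e_i}$. Projecting $(U^*)^{\otimes q}$ to $E'$, we conclude that $f|_\fq$ is a finite sum of maps $A\mapsto \mathcal F(A)x_0$. Here $x_0\in E$, and
\[
\mathcal F(A)=\Big(\prod_\alpha\tr A^{2e'_\alpha}\Big)\,A^{e_1}\otimes\cdots\otimes A^{e_m}\otimes\mathrm{id}_{E'}
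\]
is homogeneous of degree $j$.

This formula defines $\mathcal F$ on all of $\Mat_{2n}(\C)$, and $\mathcal F(kAk^{-1})=k\mathcal F(A)k^{-1}$ for all $k\in K$. Hence $x\mapsto\mathcal F(\cdot)x$ is a $K$-map from $E$ to $S^j(\fp^\C)\otimes E$. Composing it with symmetrization, $\varphi$ and the action on $V$, we get an element $\varphi'\in\Hom_K(E,V)$. Then $\beta(\mathcal F(\cdot)x_0)=\Lambda(\varphi'(x_0))=0$, which completes the induction.
\end{proof}

\section{The Local Integral on a Fixed $K$-type}\label{sec:poly}

The functional $\lambda$ is an $(\omega\chi^2,\psi)$-Shalika functional on $\pi\otimes\chi$. We may therefore replace $\pi$ by $\pi\otimes\chi$ and take $\chi=1$, which we do until Theorem \ref{thm:poly}. We omit $\chi$ from the notation.

\subsection{A symmetry in two variables}\label{sec:sym}
In this subsection $F$ is $\R$ or $\C$. For square matrices we abbreviate $\abs{\det a}_F$ to $\abs a$ and $\omega(\det b)$ to $\omega(b)$. For a matrix $x$ of any size, put $\Phi^0(x)=\exp(-[F:\R]\ppi\tr xx^*)$. On $\Mat_n(F)$ this Gaussian is a multiple of its Fourier transform with respect to $\psi$.

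For a Schwartz function $\Phi_1$ on $\Mat_{n\times2n}(F)$, for $g\in G$ and for $u\in\C$, define
\[
J(\Phi_1,g,u)=\abs g^{u/2}\int_{\GL_n(F)}\Big(\int_{\Mat_n(F)}\Phi_1\big((a,x)g\big)\psi(\tr a^{-1}x)\,dx\Big)\abs a^u\,da .
\]
The inner integral is a Schwartz function evaluated at $(a,a^{-1})$. So the outer integral converges for all $u$ and defines a tempered distribution in $\Phi_1$. Let $\mathcal E$ be the complex vector space generated by $\Phi^0$ under right differentiation by $\mathfrak{sl}_{2n}(F)$. It is stable under right translation by $K$.

\begin{lemma}\label{lem:even}
If $\Phi_1\in\mathcal E$, then $J(\Phi_1,g,u)=J(\Phi_1,g,-u)$.
\end{lemma}

\begin{proof}
Differentiating $\Phi_1$ along $\mathfrak{sl}_{2n}(F)$ amounts to differentiating $J$ in $g$. So we may take $\Phi_1=\Phi^0$, and then $J$ is right $K$-invariant. A change of variables shows that replacing $g$ by $n(x_0)\diag(h,h)g$ multiplies $J$ by $\psi(-\tr x_0)\abs h^{-n}$, which does not involve $u$. By the Iwasawa and polar decompositions, we may thus assume that $g=\diag(y,\RI_n)$ with $y=y^*$ positive definite. Up to a constant, $J$ is then
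\[
\abs y^{u/2}\int_{\GL_n(F)}\Phi^0(ay)\,\Phi^0(a^{-1})\,\abs a^u\,da .
\]
The substitution $a\mapsto(a^*)^{-1}y^{-1}$ interchanges the two Gaussians and turns $u$ into $-u$.
\end{proof}

Let $\Phi$ be a polynomial times $\Phi^0$ on $\Mat_{2n}(F)$. For $v\in V$ and $\Re s$ large, put
\[
T(\Phi,s)v=\int_G\Phi(g)\,\pi(g)v\,\abs g^{s+n-\frac12}\,dg\ \in V.
\]
The integral is defined by pairing with $K$-finite functionals. Since $\Phi$ is left $K$-finite, any continuous functional may be taken under the integral sign. We write $g_1$ and $g_2$ for the top and the bottom $n$ rows of $g$.

\begin{prop}\label{prop:sym}
Suppose that $\Phi(g)=\Phi_1(g_1)\Phi_2(g_2)$, where $\Phi_1\in\mathcal E$ and $\Phi_2$ is a polynomial times $\Phi^0$. Then, for $\Re s$ and $\Re s'$ large,
\[
Z\big(T(\Phi,s)v,s'\big)=Z\big(T(\Phi,s')v,s\big).
\]
\end{prop}

\begin{proof}
Put $W(g)=\lambda(\pi(g)v)$, a function of moderate growth. The left side is the iterated integral
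\[
\int_{\GL_n(F)}\int_G\Phi(g)\,W(\diag(y,\RI_n)g)\,\abs g^{s+n-\frac12}\,dg\ \abs y^{s'-\frac12}\,dy .
\]
Write $g=\left(\begin{smallmatrix}a&x\\0&b\end{smallmatrix}\right)k$, so that $dg=\abs a^{-n}\,da\,db\,dx\,dk$ for suitable Haar measures. With $c=b^{-1}y$, formula \eqref{eq:shalika} gives
\[
W(\diag(y,\RI_n)g)=\psi(\tr cx)\,\omega(b)\,W(\diag(ca,\RI_n)k).
\]
Integrate first in $x$. This produces $\phi_k(a,c)=\int\Phi_1((a,x)k)\psi(\tr cx)\,dx$, which is a Schwartz function of $(a,c)$, uniformly in $k$. In the variables $a,b,c,k$ the remaining integral converges absolutely for $\Re s$ and $\Re s'$ large. It equals
\[
\int_K\iint\phi_k(a,c)\,W(\diag(ca,\RI_n)k)\,\abs a^{s-\frac12}\abs c^{s'-\frac12}\,da\,dc\ \ \Psi(k,s+s')\,dk,
\]
where $\Psi(k,u)=\int\Phi_2((0,b)k)\,\omega(b)\abs b^{u+n-1}\,db$. Now substitute $a=c^{-1}y$ and integrate in $c$. We obtain
\[
\int_K\int_{\GL_n(F)}W(\diag(y,\RI_n)k)\,J\big(\Phi_1,\diag(y,\RI_n)k,s-s'\big)\,\abs y^{\frac{s+s'-1}2}\,dy\ \Psi(k,s+s')\,dk .
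\]
By Lemma \ref{lem:even}, this is symmetric in $s$ and $s'$.
\end{proof}

\subsection{The operator attached to a $K$-type}\label{sec:operator}
Let $F=\C$ again, and let $\tau$ be a $K$-type of $\pi$ whose highest weight satisfies $\nu_n\ge0\ge\nu_{n+1}$. Put $p=\sum_{i\le n}\nu_i$ and $q=-\sum_{i>n}\nu_i$, so that $p+q=2h(\tau)$. Realize $\tau$ inside $U^{\otimes p}\otimes\bar U^{\otimes q}$, on which a matrix $g\in\Mat_{2n}(\C)$ acts by $\rho(g)=g^{\otimes p}\otimes\bar g^{\otimes q}$. Let $\tilde\tau(g)\in\End(\tau)$ be the restriction of $\rho(g)$ to $\tau$, followed by the orthogonal projection to $\tau$. Define
\[
\Phi_\tau(g)=\dim\tau\cdot\overline{\tr\tilde\tau(g)}\,\Phi^0(g),\qquad T_\tau(s)=T(\Phi_\tau,s).
\]
The function $\Phi_\tau$ is invariant under conjugation by $K$, so $T_\tau(s)$ commutes with $K$.

\begin{lemma}\label{lem:Q}
On $V[\tau]$ we have $T_\tau(s)=C_\tau L(s,\pi)Q(s)$. Here $C_\tau$ is a non-zero constant, and $Q$ is a monic polynomial of degree $d=h(\tau)-\frac12\fc(0)$ with coefficients in $\End(V[\tau])$.
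\end{lemma}

\begin{proof}
It suffices to prove this on the principal series \eqref{eq:ps}, of which $\pi$ is a subquotient. Its $\tau$-isotypic part is spanned by the functions with $f(k)=\langle\tau(k)w,w'\rangle$ for $k\in K$, where $w'$ has weight $(l_1,\dots,l_{2n})$. As $T_\tau(s)$ commutes with $K$, we need only evaluate $T_\tau(s)f$ at the identity. Write $g=bk$ with $b$ upper triangular. Schur orthogonality on $K$ gives
\[
(T_\tau(s)f)(1)=\int\langle w,\tilde\tau(b)w'\rangle\,\Phi^0(b)\prod_i\chi_{l_i}(b_{ii})\abs{b_{ii}}_\C^{s+t_i}\,d^\times b_{ii}\prod_{i<j}db_{ij}.
\]
The polynomial $\langle w,\tilde\tau(b)w'\rangle$ is homogeneous of degree $2h(\tau)$ in the $b_{ij}$ and $\bar b_{ij}$. Consider one of its monomials. The integrals over the $b_{ij}$ with $i<j$ are constants. The integral over $b_{ii}$ vanishes unless the monomial contains $b_{ii}^{\alpha}\bar b_{ii}^{\,\alpha'}$ with $\alpha'-\alpha=l_i$. In that case $\alpha+\alpha'=\abs{l_i}+2e_i$ with an integer $e_i\ge0$, and the integral is a fixed constant times
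\[
\Gamma_\C\big(s+t_i+\tfrac12\abs{l_i}+e_i\big)=\Gamma_\C\big(s+t_i+\tfrac12\abs{l_i}\big)\big((s/2\ppi)^{e_i}+\text{lower terms}\big).
\]
So the monomial contributes $L(s,\pi)$ times a polynomial of degree at most $\sum_ie_i$. We have $\sum_ie_i\le d$, with equality exactly when the monomial involves only diagonal entries. All such diagonal monomials give the same leading coefficient $C_\tau\ne0$. The sum of their coefficients is the average of $\langle w,\tau(t)w'\rangle\prod_i\chi_{l_i}(t_{ii})$ over the diagonal torus of $K$. This average is $\langle w,w'\rangle=f(1)$.
\end{proof}

\begin{lemma}\label{lem:symtau}
For $v\in V[\tau]$ we have $Z^\circ(Q(s)v,s')=Z^\circ(Q(s')v,s)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Q}, we must show that $Z(T_\tau(s)v,s')$ is symmetric. By \eqref{eq:equiv}, we may replace $\Phi_\tau$ by its average under left translation by $\RU_n\times1$. We check that this average is a finite sum of functions to which Proposition \ref{prop:sym} applies.

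The space $\tau$ is spanned by the $K$-translates of a lowest weight vector $v_-$. The weight of $v_-$ forces $v_-\in U_2^{\otimes p}\otimes\bar U_1^{\otimes q}$. Hence $\overline{\tr\tilde\tau(g)}$ is a sum of right $K$-translates of polynomials that are holomorphic in the first $n$ columns of $g$ and antiholomorphic in the last $n$. Write $g_1=(a,x)$. The $\RU_n$-invariant polynomials in $a$ and $\bar x$ are the polynomials in the entries of $x^*a$, by the first fundamental theorem. So the average is a sum of right $K$-translates of functions $P(x^*a)\Phi^0(g_1)\Phi_2(g_2)$.

The holomorphic right derivative along the matrix unit $E_{i,n+j}$ is $\sum_ka_{ki}\,\partial/\partial x_{kj}$. It kills all polynomials in $a$ and $\bar x$, and it multiplies $\Phi^0$ by $-2\ppi(x^*a)_{ji}$. Therefore $P(x^*a)\Phi^0\in\mathcal E$.
\end{proof}

We now restore the character $\chi$.

\begin{thm}\label{thm:poly}
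Let $\chi=\abs{\cdot}_\C^u\chi_l$, and let $\tau$ be a $K$-type of $\pi$. For $v\in V[\tau]$, the function $Z^\circ(v,s,\chi)$ is a polynomial of degree at most $d=h(\tau)-\frac12\fc(l)$. Let $\Lambda_l(v)$ be its coefficient of $s^d$. If $\Lambda_l$ vanishes on $V[\tau]$, then so does $Z^\circ(\cdot,s,\chi)$ for all $s$.
\end{thm}

\begin{proof}
Twisting does not change heights, so we may take $\chi=1$. By \eqref{eq:equiv} and Lemma \ref{lem:branch}, the integral vanishes on $V[\tau]$ unless $\nu_n\ge0\ge\nu_{n+1}$. Under that condition, choose $s_0$ with $Q(s_0)$ invertible, which is possible because $Q$ is monic. Lemma \ref{lem:symtau} gives
\[
Z^\circ(v,s)=Z^\circ\big(Q(s)Q(s_0)^{-1}v,\,s_0\big),
\]
a polynomial of degree at most $d$. Comparing the coefficients of $s^d$ in Lemma \ref{lem:symtau}, we then find
\[
Z^\circ(v,s')=\Lambda_0\big(Q(s')v\big).
\]
This proves the last assertion.
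\end{proof}

Changing $u$ only translates $s$, so $\Lambda_l$ does not depend on $u$. We extend $\Lambda_l$ linearly to $V$. It transforms under $K\cap H$ by $\det^{-l}\otimes\det^{l+2L}$.

\section{Non-vanishing of the Local Integrals}\label{sec:nonvanishing}

\subsection{Leading coefficients}
Let $F=\C$, and let $V_h$ be the sum of the $V[\tau]$ with $h(\tau)=h$. The operations of Lemma \ref{lem:branch}, applied to each $K$-type, give subspaces $V^{\tp}$ and $V^{(j)}$ of $V$ and a map $\theta:V\to V^{\tp}$.

The weights of $\fp^\C$ are zero or roots, so $A^\fp V_h\subset V_{h-1}+V_h+V_{h+1}$. For $v\in V_h$, let $A^\natural v$ be the component of $A^\fp v$ in $V_{h+1}$. The operators $A^\natural$ commute with each other, because $[\fp,\fp]\subset\fk$ preserves heights. They satisfy $\pi(k)A^\natural\pi(k)^{-1}=(kAk^{-1})^\natural$ for $k\in K$.

For $Y\in\Mat_n(\C)$ and $w\in V^{\tp}$, put
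\[
Y\cdot w=\mtrtwo0Y00^{\!\fp}w .
\]
This operator raises the eigenvalue of $z_0$ by one, so it maps $V_h^{\tp}$ to $V_{h+1}^{\tp}$. Let $A=(A_{ij})$ be a block matrix and $v\in V_h$. Taking the component of eigenvalue $h+1$ in $\pi(\kappa)A^\natural v=(\kappa A\kappa)^\natural\pi(\kappa)v$ gives
\begin{equation}\label{eq:theta}
\theta(A^\natural v)=\tfrac12(A_{11}-A_{12}+A_{21}-A_{22})\cdot\theta(v),
\end{equation}
since the matrix on the right is the upper right block of $\kappa A\kappa$.

Let $\mathcal T_l$ be the sum of the $V[\tau]^{\tp}$ over the $K$-types with $\nu_n\ge-l\ge\nu_{n+1}$. By Lemma \ref{lem:branch}, $\theta$ is a bijection from $V^{(-l)}$ to $\mathcal T_l$. Define a functional $\gamma_l$ on $\mathcal T_l$ by
\[
\gamma_l(\theta(v))=\Lambda_l(v)\qquad(v\in V^{(-l)}).
\]
It transforms under $\diag(k,k)$ by $(\det k)^{2L}$. By Theorem \ref{thm:poly}, for $a_n\ge\abs{l+L}$ we have
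\begin{equation}\label{eq:crit}
Z(\cdot,s,\chi)\not\equiv0\text{ on }V[\tau(a)]\iff\gamma_l\ne0\text{ on }V[\tau(a)]^{\tp}.
\end{equation}

\begin{prop}\label{prop:gamma}
\begin{enumerate}
\item For $w\in\mathcal T_l$ we have $Y\cdot w\in\mathcal T_l$ and $\gamma_l(Y\cdot w)=-4\tr(Y)\,\gamma_l(w)$.
\item On $\mathcal T_l\cap\mathcal T_{l+1}$, the functional $\gamma_{l+1}$ is a non-zero multiple of $\gamma_l$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $A=\diag(0,Y)$ and $v\in V_h\cap V^{(-l)}$. Differentiating \eqref{eq:equiv} gives
\[
Z^\circ(A^\fp v,s,\chi)=(2s\tr Y+\text{constant})\,Z^\circ(v,s,\chi).
\]
By Theorem \ref{thm:poly}, only $A^\natural v$ contributes to the coefficient of $s^{h+1-\fc(l)/2}$ on the left. Hence $\Lambda_l(A^\natural v)=2\tr(Y)\Lambda_l(v)$. Moreover $A^\natural v\in V^{(-l)}$, and $\theta(A^\natural v)=-\frac12Y\cdot\theta(v)$ by \eqref{eq:theta}. This proves (1).

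(2) Let $X_{ij}=\frac12(E_{i,n+j}^\fp+E_{i,n+j}^\fk)$ for $1\le i,j\le n$. These elements commute. By \eqref{eq:shalika}, $X_{ij}$ multiplies the function $\lambda(\pi(\diag(y,\RI_n))v)$ by $2\ppi\ii\,y_{ji}$. With $D=\det(X_{ij})$ and $\chi'(z)=z\chi(z)$, we get
\[
Z^\circ(Dv,s,\chi)=(2\ppi\ii)^n\,\frac{L(s,\pi\otimes\chi')}{L(s,\pi\otimes\chi)}\,Z^\circ(v,s,\chi').
\]
The quotient of $L$-factors is a polynomial of degree exactly $n+\frac12(\fc(l+1)-\fc(l))$. For $v\in V_h$, the vector $Dv$ has components of height at most $h+n$. Its component of height $h+n$ is $2^{-n}\Delta v$, where $\Delta=\det(E_{i,n+j}^\natural)$. Comparing the coefficients of $s^{h+n-\fc(l)/2}$ yields
\[
\Lambda_{l+1}(v)=C\,\Lambda_l(\Delta v),
\]
with $C\ne0$ independent of $v$.

Now take $w\in\mathcal T_l\cap\mathcal T_{l+1}$, and write $w=\theta(v)$ with $v\in V^{(-l-1)}$. Conjugation by $\diag(k,\RI_n)$ multiplies $\Delta$ by $\det k$, so $\Delta v\in V^{(-l)}$. By \eqref{eq:theta}, $\theta(\Delta v)$ is obtained by applying to $w$ the determinant of the commuting operators $w\mapsto-\frac12E_{ij}\cdot w$. Part (1) then gives $\gamma_l(\theta(\Delta v))=2^n\gamma_l(w)$. Thus $\gamma_{l+1}(w)=2^nC\gamma_l(w)$.
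\end{proof}

On $V^{\tp}$ the upper right block of $\fk^\C$ acts by zero. Hence $\partial w=\frac12\RI_n\cdot w$ for $w\in V^{\tp}$.

\begin{lemma}\label{lem:pieri}
Let $a_n\ge\abs{l+L}$. Suppose that $w\in V[\tau(a)]^{\tp}$ transforms under $\diag(k,k)$ by $(\det k)^{2L}$ and that $\gamma_l(w)\ne0$. If $a'_i\ge a_i$ for all $i$, then
\[
\gamma_l\big(\pr_{\tau(a')}(\partial^{\,\abs{a'}-\abs a}w)\big)\ne0 .
\]
\end{lemma}

\begin{proof}
For $x\in\mathcal T_l$, define a function on $\RU_n$ by $f_x(k)=\gamma_l(\pi(\diag(k,\RI_n))x)$. If $x\in V[\tau]^{\tp}$, then $f_x=0$ unless $\tau=\tau(b)$ for some $b$. In that case $f_x$ is a matrix coefficient of the representation of $\RU_n$ with highest weight $L+b=(L+b_1,\dots,L+b_n)$. So $x\mapsto f_x$ carries $\pr_{\tau(b)}$ to the projection onto these matrix coefficients. By Proposition \ref{prop:gamma}(1),
\[
f_{\partial x}(k)=\tfrac12\gamma_l\big(k\cdot\pi(\diag(k,\RI_n))x\big)=-2\tr(k)\,f_x(k).
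\]

Let $\Theta_b$ be the character of the representation of highest weight $L+b$. The function $f_w$ is a class function with $f_w(1)\ne0$, so it is a non-zero multiple of $\Theta_a$. Put $e=\abs{a'}-\abs a$. By the Pieri rule, $\Theta_{a'}$ occurs in $(\tr k)^e\,\Theta_a$ with positive multiplicity. Hence the function attached to $\pr_{\tau(a')}(\partial^ew)$ is a non-zero multiple of $\Theta_{a'}$. Evaluate it at $k=1$.
\end{proof}

\subsection{Proof of the Main Theorem}
For every $s$ and $\chi$, the restriction of $Z^\circ(\cdot,s,\chi)$ to the dense subspace $V$ is non-zero, so Proposition \ref{prop:small} applies to it. Choose an integer $l_0$ with $r_0=\abs{l_0+L}\le\frac12$. Then $r_0$ is the least non-negative element of $L+\BZ$.

\smallskip
\noindent\textbf{The minimal $K$-type.}
For $1\le i\le n$ put $\alpha_i=l_i-L$ and $\beta_i=L-l_{2n+1-i}$. Both sequences are non-increasing, they have the same sum, and $\alpha_n+\beta_n\ge0$. Apply Proposition \ref{prop:small} with $l=l_0$ to the minimal $K$-type. Since $(l_1,\dots,l_{2n})$ is a weight of $\tau(a')$ and of $\tau(a'')$, we get, for all $k\le n$,
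\[
\sum_{i\le k}\alpha_i\le\sum_{i\le k}a'_i\le\sum_{i\le k}\max(\beta_i,r_0),\qquad
\sum_{i\le k}\beta_i\le\sum_{i\le k}a''_i\le\sum_{i\le k}\max(\alpha_i,r_0).
\]
One of $\alpha_n,\beta_n$ is non-negative, and by symmetry we may assume that $\beta_n\ge0$. The first chain then reads $\sum_{i\le k}\alpha_i\le\sum_{i\le k}\beta_i$, with equality for $k=n$. This gives $\alpha_n\ge\beta_n\ge0$. The second chain now gives the opposite inequalities, so $\alpha=\beta$. Thus the minimal $K$-type is $\tau(N)$ with $N=\alpha$.

\smallskip
\noindent\textbf{Part (1).}
The condition is necessary by \eqref{eq:equiv} and Lemma \ref{lem:branch}. Conversely, let $\tau(a)$ occur in $\pi$ with $a_n\ge r$. Apply Proposition \ref{prop:small} to this $K$-type. We obtain $a'$ with $r\le a'_i\le a_i$ such that the integral is non-zero on $V[\tau(a')]$. By \eqref{eq:crit}, $\gamma_l\ne0$ on $V[\tau(a')]^{\tp}$. Averaging over the $\diag(k,k)$ produces a vector of $V[\tau(a')]^{\tp}$ as in Lemma \ref{lem:pieri}. That lemma shows that $\gamma_l\ne0$ on $V[\tau(a)]^{\tp}$, and \eqref{eq:crit} concludes the argument.

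\smallskip
\noindent\textbf{Part (2).}
We have
\[
\fc(l)=\sum_{j=1}^n\big(\abs{l+L+N_j}+\abs{l+L-N_j}\big)=2\abs M
\]
and $h(\tau(a))=\abs a$. So (2) follows from (1) and Theorem \ref{thm:poly}.

\smallskip
\noindent\textbf{Part (3).}
By (1) for $l_0$ and \eqref{eq:crit}, $\gamma_{l_0}$ is non-zero on $V[\tau(N)]^{\tp}$. As $\tau(N)$ has multiplicity one, $\gamma_{l_0}(w_0)\ne0$. Put $w=\pr_{\tau(M)}(\partial^{\,\abs M-\abs N}w_0)$. Lemma \ref{lem:pieri} gives $\gamma_{l_0}(w)\ne0$. Every integer $l'$ between $l_0$ and $l$ satisfies $\abs{l'+L}\le r\le M_n$, so $w\in\mathcal T_{l'}$. Repeated use of Proposition \ref{prop:gamma}(2) gives $\gamma_l(w)\ne0$.

Write $V[\tau(M)]=\tau(M)\otimes\Hom_K(\tau(M),V)$. The operator $\partial$ commutes with the $\diag(k,k)$. Hence $w=w_1\otimes\varphi$, where $w_1$ spans the diagonal line of $\tau(M)$. Let $v_1\in\tau(M)^{(-l)}$ be the vector with $\theta(v_1)=w_1$. It spans the line on which $K\cap H$ acts by $\det^{-l}\otimes\det^{l+2L}$. By (2),
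\[
Z^\circ(v_1\otimes\varphi,s,\chi)=\Lambda_l(v_1\otimes\varphi)=\gamma_l(w)
\]
is a non-zero constant. By \eqref{eq:equiv}, the functional $x\mapsto Z^\circ(x\otimes\varphi,s,\chi)$ on $\tau(M)$ is proportional to $\langle x,v_1\rangle$. Since $\kappa=\kappa^{-1}$ is unitary,
\[
\langle\kappa w_1,v_1\rangle=\langle w_1,\theta(v_1)\rangle=\langle w_1,w_1\rangle\ne0 .
\]
Therefore $Z^\circ(v_\chi,s,\chi)$ is a non-zero constant for $v_\chi=\kappa w_1\otimes\varphi$. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{The real case}
We prove Theorem \ref{thm:real}. As before, we may take $\chi=1$. Let $U=\C^{2n}$. For a $K$-type $\tau$ of $\pi$ of degree $m$, realize $\tau$ in $U^{\otimes m}$. Define $\tilde\tau$, $\Phi_\tau$ and $T_\tau(s)$ as in Subsection \ref{sec:operator}, with $\rho(g)=g^{\otimes m}$. Subsection \ref{sec:sym} already covers $F=\R$. It remains to adapt Lemma \ref{lem:Q}, Lemma \ref{lem:symtau} and Proposition \ref{prop:small}.

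\smallskip
\noindent\textbf{The operator.}
The Langlands data of $\pi$ consist of characters $\abs{\cdot}^{t_i}\sgn^{\varepsilon_i}$, with $\varepsilon_i\in\{0,1\}$, and twists $D_{k_j}\abs{\det}^{t'_j}$ of discrete series of lowest weight $k_j\ge2$. Put $\fc'=\sum_i\varepsilon_i+\sum_jk_j$. The Young diagram of the lowest $K$-type of $\pi$ has rows of lengths $k_j$, followed by $\sum_i\varepsilon_i$ rows of length one \cite{Vog}. This $K$-type has degree $\fc'$.

Replace each $D_k\abs{\det}^t$ by the pair $\abs{\cdot}^{t+\frac{k-1}2}\sgn^k$, $\abs{\cdot}^{t-\frac{k-1}2}$. This exhibits $\pi$ as a subquotient of a principal series. Let $L_0(s)$ be the product of the $L$-factors of its $2n$ characters, and let $\fc_0$ be the number of odd characters among them. Put $\Gamma_\R(s)=\ppi^{-s/2}\Gamma(s/2)$. Since
\[
L(s,D_k\abs{\det}^t)=\Gamma_\R\big(s+t+\tfrac{k-1}2\big)\,\Gamma_\R\big(s+t+\tfrac{k+1}2\big),
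\]
the quotient $L(s,\pi)/L_0(s)$ is a polynomial of degree $\frac12(\fc'-\fc_0)$.

In the proof of Lemma \ref{lem:Q}, the integral over a diagonal entry becomes
\[
\int_{\R^\times}x^\alpha\sgn(x)^\varepsilon\abs x^{s+t}e^{-\ppi x^2}\,d^\times x=\Gamma_\R(s+t+\alpha)\qquad(\alpha\equiv\varepsilon\bmod 2),
\]
and it vanishes for the other parity. The diagonal torus of $K$ becomes $\{\pm1\}^{2n}$. The same computation shows that $T_\tau(s)/L_0(s)$ is a non-zero constant times a monic polynomial of degree $\frac12(m-\fc_0)$. On the other hand, $T_\tau(s)/L(s,\pi)$ is entire on $V[\tau]$, because its matrix entries are normalized Godement--Jacquet integrals \cite{GJ,Jac}. Hence
\[
T_\tau(s)=C_\tau L(s,\pi)Q(s)\quad\text{on }V[\tau],
\]
where $Q$ is a monic polynomial of degree $\frac12(m-\fc')$. In particular $m\ge\fc'$ for every $K$-type, so $\fc'=\fc$.

\smallskip
\noindent\textbf{The symmetry.}
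Suppose that the integral is non-zero on $V[\tau]$. Then $\tau$ has a vector fixed by $\RO_n\times1$, so its Young diagram has at most $n$ rows \cite{Gel}. Put $\iota=\left(\begin{smallmatrix}\RI_n\\ \ii\RI_n\end{smallmatrix}\right)$. The columns of $\bar\iota$ span a maximal isotropic subspace of $U$, and $\tau$ is generated by a highest weight vector in the $m$-th tensor power of that subspace. Thus $\overline{\tr\tilde\tau(g)}$ is a sum of right $K$-translates of polynomials in $g\iota$. After averaging over $\RO_n\times1$ on the left, these depend on $g_1$ only through the symmetric matrix $S={}^t(g_1\iota)(g_1\iota)$.

For a complex symmetric $n\times n$ matrix $Y$, put $A=\iota Y\,{}^t\iota$. Since ${}^t\iota\,\iota=0$, we have $\tr A=0$ and $A\iota=0$. So the right derivative along $A$ kills $S$, and it multiplies $\Phi^0(g_1)$ by $-2\ppi\tr(YS)$. It follows that $P(S)\Phi^0\in\mathcal E$ for every polynomial $P$. Proposition \ref{prop:sym} now gives the identity of Lemma \ref{lem:symtau}. The proof of Theorem \ref{thm:poly} applies unchanged and yields Theorem \ref{thm:real}(1).

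\smallskip
\noindent\textbf{The test vector.}
Let $\Lambda=Z^\circ(\cdot,s)$ for any fixed $s$. It transforms under $\RO_n\times\RO_n$ by $1\otimes\det^\varepsilon$, where $\omega(-1)=(-1)^\varepsilon$ and $\varepsilon\in\{0,1\}$. Run the induction in the proof of Proposition \ref{prop:small} with $E=U^{\otimes\fc}$. Now $\fp^\C$ consists of the symmetric matrices, and $B_2={}^tB_1$ on $\fq$.

By the first fundamental theorem for $\RO_n$ \cite{Weyl}, the semi-invariants are spanned by contractions involving exactly $\varepsilon$ determinants on $U_2$. A path joining two slots of the determinant carries a symmetric matrix $({}^tB_1B_1)^e$, so such a contraction is zero. The others are products of traces $\tr(A^{2e})$, pairings $y_iA^eP_\delta\,{}^ty_{i'}$ with $\delta\in\{1,2\}$, and $\varepsilon$ determinants $\det(y_{i_1}A^{e_1}|_{U_2},\dots,y_{i_n}A^{e_n}|_{U_2})$. Apart from the traces, $A$ again enters only through substitutions $y_i\mapsto y_iA^{e_i}$, and the induction goes through.

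Since $\Hom_K(E,V)\ne0$, we conclude that $\Lambda$ is non-zero on $V[\tau]$ for some $\tau\subset E$. This $K$-type has degree at most $\fc$, hence exactly $\fc$. By part (1), $Z^\circ(v,s)$ is constant in $s$ for $v\in V[\tau]$. This proves Theorem \ref{thm:real}(2). \qed

\begin{rk}
We do not know whether the analogue of Theorem \ref{thm:main}(1) holds for $F=\R$. In the complex case, the powers of $A$ in Proposition \ref{prop:small} could be kept away from the factor $E'$, and this located the $K$-type. Over $\R$ the argument controls only its degree.
\end{rk}

\end{document}
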